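\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\Hs}{H^1_{0,\sigma}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Err}{\operatorname{Err}}
\title{\bf Optimal error estimates for\\ Chorin's fully discrete projection method\\ on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Maeda and Soga [J. Math. Fluid Mech. 2022] obtained an $L^2$-error estimate of $O(h^{1/4})$ for a finite difference version of Chorin's projection method for the three-dimensional Navier-Stokes equations with the no-slip condition. They assumed a $C^3$-solution, a geometric condition on the domain, and the relation $\tau\sim h^{3/4}$ between the time step and the mesh size. We prove that the error of the same scheme is $O(h+\tau)$ on every bounded Lipschitz domain, with no relation between $h$ and $\tau$, and that this order is attained. We then remove the $C^3$-assumption. For bounded solutions with standard regularity of the data, the error is $O(h+\sqrt\tau)$, and the exponent $1/2$ cannot be raised in the class of Lipschitz domains. On $C^2$-domains and convex polyhedra it is again $O(h+\tau)$. For small time-periodic solutions the first order estimate is uniform in time.

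\medskip
\noindent{\bf Keywords:} fully discrete projection method; incompressible Navier-Stokes equations; Lipschitz domain; optimal error estimate

\medskip
\noindent{\bf AMS subject classifications:} 35Q30; 65M06; 65M15; 76D05
\end{abstract}

\section{Introduction}

We study a finite difference approximation of the problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
v_t+(v\cdot\nabla)v-\Delta v+\nabla p&=f,\quad \dv v=0&&\text{in }(0,T]\times\Omega,\\
v&=0&&\text{on }(0,T]\times\partial\Omega,\\
v(0,\cdot)&=v^0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^3$ is a bounded Lipschitz domain. Put $H:=L^2(\Omega)^3$ and $H^1_0:=H^1_0(\Omega)^3$. Let $L^2_\sigma$ and $\Hs$ be the closures in these spaces of $C^\infty_{0,\sigma}$, the set of smooth divergence-free fields with compact support in $\Omega$. By a {\it Leray-Hopf weak solution} we mean a function $v\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;\Hs)$ that satisfies the equation and the initial condition against divergence-free test functions.

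Chorin \cite{Chorin} analyzed his projection method on a uniform grid of mesh size $h$ with a time step $\tau=O(h^2)$, and found an error of $O(h^2)$ under periodic boundary conditions. With the no-slip condition on a general domain, the grid misses $\partial\Omega$ by a distance of order $h$. Kuroki-Soga \cite{KS} proved that a version of the method nevertheless converges to a Leray-Hopf weak solution. Maeda-Soga \cite[Theorem 3.1]{MS} then proved the $L^2$-error estimate $O(h^{1/4})$. Their theorem requires $v\in C^3$ and $p\in C^2$ up to the boundary, a smooth force, a geometric hypothesis on $\Omega$ (``Condition A''), and the scaling $\tau\sim h^{3/4}$. We know of no better estimate for this scheme. The present paper determines its order of convergence.

Much more is known when no error comes from the boundary. For the method that is discrete in time only, we refer to Shen \cite{Shen}, Rannacher \cite{Rannacher} and Prohl \cite{Prohl}; the error is $O(\tau)$ if the Stokes problem has $H^2$-regularity. E-Liu \cite{EL} treated a staggered grid aligned with the boundary. De Frutos, Garc\'ia-Archilla and Novo \cite{FGN} proved optimal estimates for finite elements on a fitted mesh, using $H^2$-regularity and, for the classical scheme, the restriction $ch^2\le\tau\le Ch$. Weber \cite{Weber} recently proved convergence of a finite element version to a Leray-Hopf weak solution, without a rate.

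In Section 2, we recall the scheme of \cite{MS} and construct maps between grid functions and $H^1_0$. These maps preserve the divergence-free constraint exactly, and they increase the relevant energy at most by the factor $1+O(h)$. They use a shrinking of the domain by a Piola transform, a device familiar from the work of Ern-Guermond \cite{EG} on mollification.

In Section 3, we prove the main result. Under the smoothness assumed in \cite{MS}, the error is $O(h+\tau)$ on any Lipschitz domain and for all $h,\tau$. Thus the scaling of \cite{MS} gives $O(h^{3/4})$, and any $\tau=O(h)$, including Chorin's diffusive scaling, gives $O(h)$. Since solutions on a Lipschitz domain are rarely of class $C^3$, we also treat solutions that are only assumed to be bounded. For these the error is $O(h+\sqrt\tau)$, and it is $O(h+\tau)$ if the Stokes problem has $H^2$-regularity. As in \cite{Rannacher,FGN}, we compare the scheme with a stationary problem in which the constraint is penalized. We estimate this problem by comparing energies, in the spirit of Savar\'e \cite{Savare} and Savar\'e-Schimperna \cite{SS}. This avoids the regularity theory of the Stokes system on Lipschitz domains.

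In Section 4, we prove lower bounds. There is a smooth solution whose error is at least $c(h+\tau)$ for all small $h,\tau$. On domains with a re-entrant edge, the order in $\tau$ can be arbitrarily close to $1/2$.

In Section 5, we turn to small time-periodic solutions and improve the time-uniform estimate of \cite[Subsection 4.4]{MS} from $O(h^{1/4})$ to $O(h+\tau)$.

\section{Discrete problem}

Functions on $\Omega$ are extended by $0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3)$; the latter also denotes the operator norm on $H$. The positive constants $C,c$ never depend on $h$ or $\tau$. Let $P:H\to L^2_\sigma$ be the orthogonal projection, and set
$$Q:=1-P,\qquad d(x):=\dist(x,\R^3\setminus\Omega),\qquad \Sigma_r:=\{x\in\Omega\,|\,d(x)<r\}.$$
We recall that $|\Sigma_r|\le Cr$ and that $\Hs=\{z\in H^1_0\,|\,\dv z=0\}$. Elements of $L^2_\sigma$ are divergence-free on $\R^3$, and every divergence-free $z\in H$ with compact support in $\Omega$ belongs to $L^2_\sigma$ (see \cite[Chapter I]{Temam}).

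\subsection{Calculus on grid}

Let $C_r(x)$ be the closed cube with center $x$ and side $r$, and let $e^1,e^2,e^3$ be the standard basis. Following \cite{MS}, set
$$\Omega_h:=\{x\in h\Z^3\,|\,C_{4h}(x)\subset\Omega\},\quad I_h:=\{x\in\Omega_h\,|\,x\pm he^j\in\Omega_h,\ j=1,2,3\}.$$
The set $I_h$ is called $\Omega_h\setminus\partial\Omega_h$ in \cite{MS}. We identify a grid function $U$ with the step function equal to $U(x)$ on $C_h(x)$. Let $X_h\subset H$ be the space of $\R^3$-valued grid functions vanishing outside $I_h$. Let $\Pi$ be the operator of averaging over all cells $C_h(x)$, $x\in h\Z^3$, and let $\pi_h$ be the orthogonal projection onto $X_h$.

The norm used in \cite{MS} is $\|\phi\|_{\Omega_h}:=(\sum_{x\in\Omega_h}|\phi(x)|^2h^3)^{1/2}$. If $U\in X_h$ and $z$ is Lipschitz with $z|_{\partial\Omega}=0$, then
\begin{equation}\label{norms}
\big|\,\|U-z\|_{\Omega_h}-\|U-z\|\,\big|\le Ch\|\nabla z\|_\infty .
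\end{equation}

For any function $\phi$ on $\R^3$, define
\begin{gather*}
D_j^+\phi:=\frac{\phi(\cdot+he^j)-\phi}{h},\qquad D_j\phi:=\frac{\phi(\cdot+he^j)-\phi(\cdot-he^j)}{2h},\\
M_j\phi:=\frac{\phi(\cdot+he^j)+\phi(\cdot-he^j)}{2},\qquad \Delta_h\phi:=\frac2{h^2}\sum_{j}(M_j\phi-\phi),\\
m_j\phi:=\frac1{2h}\int_{-h}^{h}\phi(\cdot+se^j)\,ds,\qquad \mu_j\phi:=\frac1h\int_{-h/2}^{h/2}\phi(\cdot+se^j)\,ds .
\end{gather*}
Put $\D\cdot z:=\sum_jD_jz_j$ and $\|\nabla_h\phi\|^2:=\sum_j\|D_j^+\phi\|^2$. The operator $A_h:=-\pi_h\Delta_h$ on $X_h$ is self-adjoint, with $(A_hU,U)=\|\nabla_hU\|^2$. We have
\begin{equation}\label{basic}
D_j=\partial_jm_j,\qquad \|D_j\phi\|\le\|D_j^+\phi\|=\|\partial_j\mu_j\phi\|\le\|\partial_j\phi\|.
\end{equation}
A grid function satisfies $\|U(\cdot+se^j)-U\|^2=|s|h\|D_j^+U\|^2$ for $|s|\le h$. Hence
\begin{equation}\label{shift}
\|U-m_jU\|\le h\|D_j^+U\|,\qquad \|U-\mu_jU\|\le h\|D_j^+U\|.
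\end{equation}
Summation along grid lines gives the Poincar\'e inequality
\begin{equation}\label{poincare}
\|U\|\le C_P\|D_j^+U\|\qquad(U\in X_h,\ j=1,2,3).
\end{equation}

\begin{Lemma}\label{Linfty}
For $U,W\in X_h$ and $\tau>0$, we have
\begin{align}
\|U\|_\infty&\le C\big(\|W\|_\infty+h^{-1/2}\|\nabla_h(U-W)\|\big),\label{inf1}\\
\|U\|_\infty&\le C\big(\|W\|_\infty+\tau^{-1/4}\|\nabla_h(U-W)\|+\tau^{1/4}\|A_hU\|\big).\label{inf2}
\end{align}
\end{Lemma}
\begin{proof}
We argue for each component. On the lattice $h\Z^3$, the operator $\Lambda:=(1-\tau\Delta_h)^{-1}$ is a convolution with a probability measure, as its Neumann series shows. The symbol of $-\Delta_h$ is comparable to $|\xi|^2$ on $[-\pi/h,\pi/h]^3$. Fourier inversion and the Cauchy-Schwarz inequality therefore give, for finitely supported grid functions,
$$\|\phi\|_\infty\le Ch^{-\frac12}\|\nabla_h\phi\|,\quad \|\Lambda\phi\|_\infty\le C\tau^{-\frac14}\|\nabla_h\phi\|,\quad \|\Lambda\phi\|_\infty\le C\tau^{-\frac34}\|\phi\|.$$
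The first inequality proves \eqref{inf1}. The functions $\psi:=\Lambda|U+\tau A_hU|\pm U$ satisfy $(1-\tau\Delta_h)\psi\ge0$ on $I_h$ and $\psi\ge0$ elsewhere, so they have no negative minimum. Thus
$$|U|\le\Lambda|W|+\Lambda|U-W|+\tau\Lambda|A_hU|.$$
Since $\|\nabla_h|\phi|\|\le\|\nabla_h\phi\|$, this yields \eqref{inf2}.
\end{proof}

\subsection{Discrete Navier-Stokes equations}

Let $V_h:=\{U\in X_h\,|\,\D\cdot U=0\}$, let $P_h:H\to V_h$ be the orthogonal projection, and put $Q_h:=\pi_h-P_h$. By summation by parts, the orthogonal complement of $V_h$ in $X_h$ consists of the central difference gradients restricted to $I_h$. Hence $P_h$ agrees on $X_h$ with the discrete Helmholtz-Hodge operator of \cite{MS}. Set
$$t_n:=n\tau,\quad N:=\lfloor T/\tau\rfloor,\quad \bar\phi^n:=\frac1\tau\int_{t_{n-1}}^{t_n}\phi\,dt,\quad B(U,W):=\sum_jM_j(U_jD_jW).$$
The scheme of \cite[Subsection 2.3]{MS} determines $\tu^n\in X_h$ and $u^n:=P_h\tu^n$ by $\tu^0:=\pi_hv^0$ and
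\begin{equation}\label{scheme}
\tu^n-u^{n-1}+\tau A_h\tu^n+\tau\pi_hB(u^{n-1},\tu^n)=\tau\pi_h\bar f^n,\qquad 1\le n\le N.
\end{equation}
The rule $D_j(W\cdot Z)=D_jW\cdot M_jZ+M_jW\cdot D_jZ$ gives, for $U\in V_h$ and $W,Z\in X_h$,
\begin{equation}\label{skew}
(B(U,W),Z)=-\sum_j(U_jM_jW,D_jZ)=-(B(U,Z),W).
\end{equation}
Consequently, as in \cite{MS}, \eqref{scheme} is uniquely solvable and
\begin{equation}\label{stable}
\|u^n\|\le\|\tu^n\|\le\|v^0\|+\|f\|_{L^1(0,T;H)}.
\end{equation}

\begin{Lemma}\label{convection}
For $U\in V_h$, $W,Z\in X_h$ and bounded $z\in\Hs$, we have
$$|(B(U,W)-(z\cdot\nabla)z,Z)|\le C\Big\{\|W\|_\infty\|U-z\|+\|z\|_\infty\big(\|W-z\|+h\|\nabla z\|\big)\Big\}\|\nabla_hZ\|.$$
\end{Lemma}
\begin{proof}
Since $(z\cdot\nabla)z=\sum_j\partial_j(z_jz)$ and $D_j=\partial_jm_j$, \eqref{skew} shows that the inner product equals
$$-\sum_j(U_jM_jW-z_jz,D_jZ)-\sum_j(\partial_j(z_jz),Z-m_jZ).$$
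In the first sum, write
$$U_jM_jW-z_jz=(U_j-z_j)M_jW+z_jM_j(W-z)+z_j(M_jz-z).$$
In the second sum, use \eqref{shift}.
\end{proof}

\subsection{Transfer between grid and domain}

We use three quadratic forms, and the same letters for the associated inner products:
\begin{align*}
a(z)&:=\|\nabla z\|^2&&\text{on }\Hs,\\
a_\tau(z)&:=\|\nabla z\|^2+\tau^{-1}\|Qz\|^2&&\text{on }H^1_0,\\
a_{h,\tau}(U)&:=\|\nabla_hU\|^2+\tau^{-1}\|Q_hU\|^2&&\text{on }X_h.
\end{align*}
In the next three lemmas it is essential that the energy grows only by a factor close to $1$.

\begin{Lemma}\label{shrink}
For small $\ep>0$ there is a linear operator $\T_\ep$ on $L^2(\R^3)^3$ that preserves divergence-free fields and has the following properties. If $z$ is supported in $\{\dist(\cdot,\Omega)\le\ep\}$, then $\T_\ep z$ is supported in $\{d\ge\ep\}$, and
\begin{gather*}
\|\T_\ep z\|\le(1+C\ep)\|z\|,\quad \|\nabla\T_\ep z\|\le(1+C\ep)\|\nabla z\|,\quad \|\T_\ep z-z\|\le C\ep\|\nabla z\|,\\
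\|\T_\ep z\|_\infty\le C\|z\|_\infty,\qquad \|\nabla\T_\ep z\|_\infty\le C(\|z\|_\infty+\|\nabla z\|_\infty),
\end{gather*}
whenever the right-hand sides are finite.
\end{Lemma}
\begin{proof}
Since $\partial\Omega$ is locally a Lipschitz graph, there are finitely many balls $O_k$ covering $\partial\Omega$, unit vectors $\nu_k$ and constants $c_0,r_0>0$ such that
$$y+s(\nu_k+\xi)\in\Omega\quad\text{if }y\in\bar\Omega,\ \dist(y,O_k)<r_0,\ 0<s<r_0,\ |\xi|\le c_0.$$
Take nonnegative $\chi_k\in C_0^\infty(O_k)$ with $\sum\chi_k=1$ near $\partial\Omega$, and put
$$\Phi_s(x):=x+s\sum_k\chi_k(x)\nu_k.$$
For small $s$, this is a $2$-Lipschitz diffeomorphism of $\R^3$. Let $y\in\bar\Omega$ be a point with $\sum\chi_k(y)=1$. Adding the vectors $s\chi_k(y)(\nu_k+\xi)$ to $y$ one at a time, we see that $\Phi_s(y)+s\xi\in\Omega$ for $|\xi|\le c_0$. The remaining points of $\bar\Omega$ are at a fixed distance from $\partial\Omega$. Hence $d(\Phi_s(y))\ge c_0s$ on $\bar\Omega$ for small $s$. With $s:=3\ep/c_0$, the map $\Phi_s$ therefore sends $\{\dist(\cdot,\Omega)\le\ep\}$ into $\{d\ge\ep\}$.

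Define
$$\T_\ep z:=(\mathsf Nz)\circ\Phi_s^{-1},\qquad \mathsf N:=D\Phi_s/\det D\Phi_s .$$
A change of variables gives $(\T_\ep z,\nabla\phi)=(z,\nabla(\phi\circ\Phi_s))$, so divergence-free fields are preserved. We have $|\mathsf N-1|+|\nabla\mathsf N|+|D\Phi_s-1|\le C\ep$. Integration along $\sigma\mapsto\Phi_\sigma(x)$ gives $\|z\circ\Phi_s-z\|\le C\ep\|\nabla z\|$. The estimates now follow from the chain rule and the Poincar\'e inequality in a fixed ball.
\end{proof}

\begin{Lemma}\label{transfer}
For small $h$ there are linear maps $E_h:X_h\to H^1_0$ and $J_h:H\to X_h$, independent of $\tau$, with the following properties.
\begin{enumerate}
\item[\rm(a)] For $U\in X_h$, we have $E_hU=0$ on $\Sigma_h$ and
$$a_\tau(E_hU)\le a_{h,\tau}(U),\qquad \|E_hU-U\|\le Ch\|\nabla_hU\|.$$
\item[\rm(b)] $J_h$ maps $L^2_\sigma$ into $V_h$ and is bounded in $L^2$ and in $L^\infty$, uniformly in $h$. For $z\in H^1_0$,
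$$a_{h,\tau}(J_hz)\le(1+Ch)a_\tau(z),\qquad \|J_hz-z\|\le Ch\|\nabla z\|.$$
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Put $\mu:=\mu_1\mu_2\mu_3$ and $(E_hU)_j:=m_j\mu U_j$. The $j$th component is supported in boxes centered at points $x\in I_h$, with half-side $2h$ in the direction $e^j$ and $h$ in the other directions. The $h$-neighborhood of such a box lies in $C_{4h}(x+he^j)\cup C_{4h}(x-he^j)\subset\Omega$. This proves the claim on the support.

The averages are commuting contractions of $L^2$. Hence \eqref{basic} and \eqref{shift} give
$$\|E_hU\|\le\|U\|,\quad \|\nabla E_hU\|\le\|\nabla_hU\|,\quad \|E_hU-U\|\le Ch\|\nabla_hU\|.$$
Moreover $\dv E_hU=\mu\,\D\cdot U$, so that $E_hV_h\subset L^2_\sigma$. Therefore
$$\|QE_hU\|\le\|E_hU-E_hP_hU\|\le\|Q_hU\|.$$

(b) Put $\hat my:=(m_2m_3y_1,\,m_1m_3y_2,\,m_1m_2y_3)$. Since $\Pi$ commutes with lattice translations,
\begin{equation}\label{commute}
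\D\cdot\Pi\hat my=\Pi\,m_1m_2m_3\dv y,\qquad \|\nabla_h\Pi\hat my\|\le\|\nabla y\|.
\end{equation}
Also $\Pi\hat m$ is a contraction of $L^2$, is bounded in $L^\infty$, and satisfies $\|\Pi\hat my-y\|\le Ch\|\nabla y\|$. Define $J_h:=\Pi\hat m\T_{8h}$. If $J_hz(x)\ne0$ at a grid point $x$, then $d(x)\ge8h-\frac32\sqrt3\,h>3\sqrt3\,h$, and so $x\in I_h$. By \eqref{commute}, $J_hL^2_\sigma\subset V_h$. Hence
$$\|Q_hJ_hz\|\le\|J_hz-J_hPz\|\le(1+Ch)\|Qz\|.$$
The other assertions follow from Lemma \ref{shrink}.
\end{proof}

\begin{Lemma}\label{Ktau}
For small $\tau$ there is a linear map $K_\tau:H^1_0\to\Hs$ such that
$$a(K_\tau z)\le(1+C\sqrt\tau)\,a_\tau(z),\qquad \|K_\tau z-z\|\le C\sqrt\tau\,a_\tau(z)^{1/2}.$$
If $z\in\Hs$ is bounded, then $\|\nabla K_\tau z\|_\infty\le C\tau^{-1/2}\|z\|_\infty$.
\end{Lemma}
\begin{proof}
Let $\varrho$ be the uniform probability density on $[-\sqrt{3\tau},\sqrt{3\tau}]^3$. The elementary inequality $(\sin s/s)^2\le(1+s^2/3)^{-1}$ gives $|\hat\varrho(\xi)|^2(1+\tau|\xi|^2)\le1$. Writing $Pz=z-Qz$ and using the Cauchy-Schwarz inequality, we obtain
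$$|\xi|^2|\hat\varrho|^2|\widehat{Pz}|^2\le|\hat\varrho|^2(1+\tau|\xi|^2)\big(|\xi|^2|\hat z|^2+\tau^{-1}|\widehat{Qz}|^2\big).$$
Thus $\|\nabla(\varrho*Pz)\|^2\le a_\tau(z)$. Furthermore,
$$\|\varrho*Pz-z\|\le\|Qz\|+\|\varrho*z-z\|\le C\sqrt\tau\,a_\tau(z)^{1/2}.$$
The field $\varrho*Pz$ is divergence-free and is supported within the distance $3\sqrt\tau$ of $\Omega$. If $Pz=z$, its gradient is bounded by $C\tau^{-1/2}\|z\|_\infty$. By Lemma \ref{shrink}, we may take $K_\tau z:=\T_{3\sqrt\tau}(\varrho*Pz)$.
\end{proof}

\section{Error estimate on Lipschitz domain}

For $g\in H$, define $Sg\in\Hs$, $S_\tau g\in H^1_0$ and $S_{h,\tau}g\in X_h$ by
$$a(Sg,\cdot)=(g,\cdot),\qquad a_\tau(S_\tau g,\cdot)=(g,\cdot),\qquad a_{h,\tau}(S_{h,\tau}g,\cdot)=(g,\cdot)$$
on the respective spaces. These are self-adjoint, uniformly bounded operators on $H$. The inverse of $S$ on $L^2_\sigma$ is the Stokes operator $\A$, with $D(\A)=SH$. Our standing assumption is the following.

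\medskip\noindent{\bf Condition H.} {\it We have $v^0\in D(\A)$ and $f\in H^1(0,T;H)$, and $v$ is a Leray-Hopf weak solution of \eqref{NS} that is bounded on $(0,T)\times\Omega$.}

\medskip\noindent No smallness and no nonlocal compatibility condition is involved. Write $v^n:=v(t_n)$ and
$$\Err(h,\tau):=\max_{0\le n\le N}\big(\|u^n-v^n\|+\|\tu^n-v^n\|\big).$$

\begin{Thm}\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and assume Condition H. Then
$$\Err(h,\tau)\le C(h+\sqrt\tau)\qquad\text{for all }h,\tau\in(0,1].$$
Moreover,
$$\Err(h,\tau)\le C(h+\tau)\qquad\text{for all }h,\tau\in(0,1]$$
in each of the following cases.
\begin{enumerate}
\item[\rm(I)] $v\in C^3([0,T]\times\bar\Omega)$ and $p,f\in C^2([0,T]\times\bar\Omega)$.
\item[\rm(II)] For every $g\in H$, the pressure $q$ in $-\Delta Sg+\nabla q=g$ satisfies $\|\nabla q\|_{L^2(\Omega)}\le C\|g\|$.
\end{enumerate}
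\end{Thm}

Case (I) covers the hypotheses of \cite[Theorem 3.1]{MS}. In this case Condition H is automatic, and by \eqref{norms} the estimate also holds in the norm $\|\cdot\|_{\Omega_h}$. Case (II) occurs if $\partial\Omega$ is of class $C^2$ \cite[Chapter I, Proposition 2.2]{Temam} or if $\Omega$ is a convex polyhedron \cite{Dauge}.

The plan of the proof is as follows. For $w^n,w^{n-1}\in X_h$,
\begin{equation}\label{penalty}
w^n-P_hw^{n-1}+\tau A_hw^n=P_h(w^n-w^{n-1})+\tau(A_h+\tau^{-1}Q_h)w^n.
\end{equation}
Hence the stationary operator behind the scheme is $S_{h,\tau}=(A_h+\tau^{-1}Q_h)^{-1}\pi_h$. We first compare $S_{h,\tau}$ with $S$. We then estimate the scheme with the convection term replaced by the exact one, and finally restore the discrete convection term. By \eqref{stable}, {\it we may assume from now on that $h$ and $\tau$ are small}.

\subsection{Estimates for stationary problem}

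\begin{Lemma}\label{compare}
For $i=1,2$, let $Y_i\subset H$ be a Hilbert space with an inner product $a_i$ such that $\|z\|^2\le C_0^2a_i(z)$, and let $S_i$ be its solution operator. Suppose that a map $J:Y_1\to Y_2$ satisfies
$$a_2(Jz)\le(1+\ep)a_1(z),\qquad \|Jz-z\|\le\ep\,a_1(z)^{1/2}.$$
Then, for every $g\in H$,
$$0\le a_2(S_2g-JS_1g)\le((S_2-S_1)g,g)+(2C_0+C_0^2)\ep\|g\|^2.$$
\end{Lemma}
\begin{proof}
For $z:=S_1g$ we have $a_1(z)=(g,z)\le C_0^2\|g\|^2$. Hence
\begin{align*}
a_2(S_2g-Jz)&=(g,S_2g)-2(g,Jz)+a_2(Jz)\\
&\le(g,S_2g)-2(g,z)+2C_0\ep\|g\|^2+(1+\ep)(g,z).\qedhere
\end{align*}
\end{proof}

\begin{Prop}\label{stationary}
For $g\in H$ and $r>0$, we have
\begin{gather}
\|S_{h,\tau}-S_\tau\|\le Ch,\qquad \|S_\tau-S\|\le C\sqrt\tau,\label{res}\\
a_\tau(S_\tau g-Sg)=((S_\tau-S)g,g),\label{en1}\\
a_{h,\tau}(S_{h,\tau}g-J_hSg)\le((S_\tau-S)g,g)+Ch\|g\|^2,\label{en2}\\
\|\nabla Sg\|_{L^2(\Sigma_r)}^2\le Cr\|g\|^2,\qquad \|\nabla(Sg-K_\tau Sg)\|^2\le C\sqrt\tau\,\|g\|^2.\label{strip}
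\end{gather}
\end{Prop}
\begin{proof}
Lemma \ref{compare}, applied to $J_h$ and to $E_h$, gives
$$|((S_{h,\tau}-S_\tau)g,g)|\le Ch\|g\|^2.$$
The operator is self-adjoint, so the first part of \eqref{res} follows. Since $a_\tau=a$ on $\Hs$, expanding the left-hand side proves \eqref{en1}; in particular $S_\tau\ge S$. Lemma \ref{compare} for $K_\tau$ gives $S_\tau-S\le C\sqrt\tau$, which completes \eqref{res}.

The same lemma for $J_h:\Hs\to X_h$, together with \eqref{res}, proves \eqref{en2}. Finally, take $Y_1=Y_2=\Hs$ with $J=\T_r$ or $J=K_\tau$. Since $\T_rSg=0$ on $\Sigma_r$, we obtain \eqref{strip}; for large $r$ its first part is trivial.
\end{proof}

The term $\sqrt\tau$ can be improved if the pressure is regular. For $q\in H^1(\Omega)$, put
$$[q]:=\|\Delta q\|_{L^2(\Omega)}+\sup_{r>0}r^{-1/2}\|\nabla q\|_{L^2(\Sigma_r)}.$$
This is finite if $\nabla q$ and $\Delta q$ are bounded.

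\begin{Prop}\label{pressure}
Let $g=-\Delta z+\nabla q\in H$, where $z\in\Hs$ and $q\in H^1(\Omega)$. Then
$$\|(S_\tau-S)g\|\le C\tau[q].$$
In case {\rm(II)}, we have $\|S_\tau-S\|\le C\tau$.
\end{Prop}
\begin{proof}
We have $Sg=z$ and $a_\tau(z,\cdot)=(g-\nabla q,\cdot)$ on $H^1_0$. Hence $W:=(S_\tau-S)g$ equals $S_\tau\nabla q$. Since $\nabla q$ is orthogonal to $L^2_\sigma$,
$$a_\tau(W)=(\nabla q,QW)\le\sqrt\tau\,\|\nabla q\|\,a_\tau(W)^{1/2}.$$
In case (II), this and \eqref{en1} give $0\le S_\tau-S\le C\tau$.

Now suppose that $[q]<\infty$. Let $r:=\sqrt\tau$, take $\phi\in H$ with $\|\phi\|=1$, and put $Z:=S_\tau\phi$. By \eqref{res} and \eqref{en1}, $a_\tau(Z-S\phi)\le Cr$. With \eqref{strip}, this implies
$$\|QZ\|\le Cr^{3/2},\qquad \|\nabla Z\|_{L^2(\Sigma_r)}\le Cr^{1/2},\qquad \|\nabla Z\|\le C.$$
Let $\eta:=\min\{1,(2d/r-1)_+\}$. By interior regularity for the Laplacian, $y:=\eta\nabla q$ belongs to $H^1_0$. Using $a_\tau(Z,y)=(\phi,y)$, we find
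$$(W,\phi)=(\nabla q,QZ)=((1-\eta)\nabla q,QZ)+\tau(\phi,y)-\tau(\nabla Z,\nabla y).$$
The first two terms on the right are bounded by $C\tau[q]$. For the last one, note that $Z,y\in H^1_0$, and hence
\begin{align*}
(\nabla Z,\nabla y)&=(\curl Z,\curl y)+(\dv Z,\dv y)\\
&=(\curl Z,\nabla\eta\times\nabla q)+(\dv Z,\nabla\eta\cdot\nabla q+\eta\Delta q).
\end{align*}
The gradient $\nabla\eta$ vanishes almost everywhere outside $\Sigma_r$ and is bounded by $2/r$. Therefore
$$|(\nabla Z,\nabla y)|\le Cr^{1/2}r^{-1}r^{1/2}[q]+C[q]\le C[q].$$
Taking the supremum over $\phi$ completes the proof.
\end{proof}

\subsection{Estimates for linear problem}

Set $F:=f-(v\cdot\nabla)v$ and $g:=F-v_t$.

\begin{Lemma}\label{regularity}
Under Condition H, we have $v(t)=Sg(t)$ and
$$\sup_{0\le t\le T}\big(\|v\|_\infty+\|\nabla v\|+\|v_t\|+\|g\|\big)+\int_0^Tt\big(\|v_{tt}\|^2+\|g_t\|^2\big)dt<\infty.$$
\end{Lemma}
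\begin{proof}
See Appendix.
\end{proof}

Define
$$\delta:=h+\tau+\sup_{0\le t\le T}\|(S_\tau-S)g\|+\Big(\int_0^Tt\|(S_\tau-S)g_t\|^2dt\Big)^{1/2}.$$
By \eqref{res}, $\delta\le C(h+\sqrt\tau)$. Let $w^n\in X_h$ solve
\begin{equation}\label{linear}
w^0=\pi_hv^0,\qquad w^n-P_hw^{n-1}+\tau A_hw^n=\tau\pi_h\bar F^n.
\end{equation}

The next lemma is a form of the usual parabolic smoothing argument (cf.\ \cite{Thomee}). It allows $v_{tt}$ and $g_t$ to be singular at $t=0$.

\begin{Lemma}\label{smoothing}
If $e^n,\rho^n\in X_h$ satisfy $e^n-P_he^{n-1}+\tau A_he^n=\rho^n-\rho^{n-1}$, then
$$\|e^n\|\le\|e^0\|+3\max_{0\le k\le n}\|\rho^k\|+\Big(\sum_{k=1}^nk\|\rho^k-\rho^{k-1}\|^2\Big)^{1/2}.$$
\end{Lemma}
\begin{proof}
Put $\mathsf M:=(1+\tau A_h)^{-1}$ and $L:=\mathsf M^{1/2}P_h\mathsf M^{1/2}$. Both are self-adjoint with spectrum in $[0,1]$. Hence $L_j:=(\mathsf MP_h)^j\mathsf M=\mathsf M^{1/2}L^j\mathsf M^{1/2}$ satisfies $\|L_j\|\le1$ and $\|L_{j+1}-L_j\|\le1/(j+1)$. We have
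$$e^n=(\mathsf MP_h)^ne^0+\sum_{k=1}^nL_{n-k}(\rho^k-\rho^{k-1}).$$
Let $m:=\lfloor n/2\rfloor$. After summation by parts, the terms with $k\le m$ contribute at most
$$\Big(2+\sum_{k=1}^{m-1}\frac1{n-k}\Big)\max_k\|\rho^k\|\le3\max_k\|\rho^k\|.$$
For the other terms, use the Cauchy-Schwarz inequality and $\sum_{m<k\le n}1/k\le1$.
\end{proof}

\begin{Prop}\label{linearprop}
The solution of \eqref{linear} satisfies
\begin{gather}
\max_{0\le n\le N}\big(\|w^n-v^n\|+\|P_hw^n-v^n\|\big)\le C\delta,\label{L1}\\
\sum_{n=1}^N\|Q_hw^n\|^2\le C\delta,\qquad \tau\sum_{n=1}^N\|w^n\|_\infty^2\le C.\label{L2}
\end{gather}
\end{Prop}
\begin{proof}
{\it Step 1: the $L^2$-estimate.} Put $\bar g^0:=\bar g^1$ and $\bar v^0:=\bar v^1$, so that $\bar v^n=S\bar g^n$ and $\|\bar v^n-v^n\|\le C\tau$ for all $n\ge0$. Define
$$R^n:=S_{h,\tau}\bar g^n,\qquad \rho^n:=\pi_hv^n-P_hR^n,\qquad G:=S-P_hS_{h,\tau}.$$
Since $J_hS\phi\in V_h$, we have $\|S\phi-P_hS\phi\|\le\|S\phi-J_hS\phi\|\le Ch\|\phi\|$. With \eqref{res}, this gives
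$$\|G\phi\|\le Ch\|\phi\|+\|(S_\tau-S)\phi\|\qquad(\phi\in H).$$
Consequently,
\begin{equation}\label{Rv}
\|R^n-v^n\|+\|P_hR^n-v^n\|+\|\rho^n\|\le C\delta.
\end{equation}
By \eqref{penalty} and $\tau\bar F^n=\tau\bar g^n+v^n-v^{n-1}$, the difference $e^n:=w^n-R^n$ satisfies
\begin{equation}\label{eeq}
e^n-P_he^{n-1}+\tau A_he^n=\rho^n-\rho^{n-1},
\end{equation}
and $\|e^0\|\le C\delta$. For $n\ge1$ we have
$$\rho^n=\pi_h\Big(G\bar g^n+\frac1\tau\int_0^\tau s\,v_t(t_{n-1}+s)\,ds\Big).$$
Hence, for $n\ge3$,
\begin{equation}\label{drho}
\|\rho^n-\rho^{n-1}\|\le\int_{t_{n-2}}^{t_n}\kappa\,dt,\qquad \kappa:=\|Gg_t\|+\tau\|v_{tt}\|.
\end{equation}
The square of this integral is at most $\frac6n\int_{t_{n-2}}^{t_n}t\kappa^2dt$, and $\int_0^Tt\kappa^2dt\le C\delta^2$. Using \eqref{Rv} for $n=1,2$, we get $\sum_nn\|\rho^n-\rho^{n-1}\|^2\le C\delta^2$. Lemma \ref{smoothing} now gives $\|e^n\|\le C\delta$, and \eqref{L1} follows.

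\smallskip
{\it Step 2: the energy estimate.} Put $y^n:=w^n-J_h\bar v^n$ and $r^n:=R^n-J_h\bar v^n$. By \eqref{L1} and \eqref{en2},
\begin{equation}\label{yr}
\|y^n\|\le C\delta,\qquad a_{h,\tau}(r^n)\le C\delta.
\end{equation}
Since $J_h\bar v^n\in V_h$, we have
$$y^n-P_hy^{n-1}+\tau A_hy^n=\tau(A_h+\tau^{-1}Q_h)r^n+\sigma^n,$$
where $\sigma^n:=\pi_h(v^n-v^{n-1})-J_h(\bar v^n-\bar v^{n-1})$ satisfies $\|\sigma^n\|\le C\tau$. Take the inner product with $2y^n$. The left-hand side becomes
$$\|P_hy^n\|^2-\|P_hy^{n-1}\|^2+\|y^n-P_hy^{n-1}\|^2+\tau\|\nabla_hy^n\|^2+\tau a_{h,\tau}(y^n),$$
while the right-hand side is at most $\tau a_{h,\tau}(y^n)+C\tau\delta$ by \eqref{yr}. Summing over $n$, we obtain
\begin{equation}\label{yenergy}
\sum_{n=1}^N\big(\|y^n-P_hy^{n-1}\|^2+\tau\|\nabla_hy^n\|^2\big)\le C\delta.
\end{equation}
Since $Q_hw^n=Q_h(y^n-P_hy^{n-1})$, the first part of \eqref{L2} follows.

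\smallskip
{\it Step 3: the $L^\infty$-estimate.} We apply Lemma \ref{Linfty} with $U=w^n$ and $W=J_h\bar v^n$, noting that $\|W\|_\infty\le C$. If $\tau\le h^2$, then $\delta\le Ch$, and \eqref{inf1} and \eqref{yenergy} give the claim. If $\tau\ge h^2$, then $\delta\le C\sqrt\tau$. By \eqref{linear}, $\tau\|A_hw^n\|\le\|y^n-P_hy^{n-1}\|+C\tau$. Hence \eqref{inf2} and \eqref{yenergy} yield
\[
\tau\sum_{n=1}^N\|w^n\|_\infty^2\le C\big(1+\tau^{-1/2}\delta+\tau^{1/2}(1+\delta/\tau)\big)\le C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $\theta^n:=\tu^n-w^n$. Then $\theta^0=0$ and
$$\theta^n-P_h\theta^{n-1}+\tau A_h\theta^n=-\int_{t_{n-1}}^{t_n}\pi_h\big(B(u^{n-1},\tu^n)-(v\cdot\nabla)v\big)\,dt.$$
Take the inner product with $2\theta^n$. By \eqref{skew}, we may replace $B(u^{n-1},\tu^n)$ by $B(u^{n-1},w^n)$. Lemma \ref{convection}, Young's inequality and the identity $u^{n-1}=P_h\theta^{n-1}+P_hw^{n-1}$ give
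\begin{equation}\label{theta}
\begin{split}
\|\theta^n\|^2\le{}&\big(1+C\tau\|w^n\|_\infty^2\big)\|\theta^{n-1}\|^2+C\int_{t_{n-1}}^{t_n}\|w^n\|_\infty^2\|P_hw^{n-1}-v\|^2dt\\
&+C\int_{t_{n-1}}^{t_n}\|v\|_\infty^2\big(\|w^n-v\|^2+h^2\|\nabla v\|^2\big)dt,
\end{split}
\end{equation}
with an absolute constant $C$. By \eqref{L2}, the product of the factors $1+C\tau\|w^n\|_\infty^2$ is bounded. Using $w^n=P_hw^n+Q_hw^n$ and $\|v_t\|\le C$, we conclude that
\begin{equation}\label{thetaE}
\max_n\|\theta^n\|\le C\E,\quad \E:=\max_n\|P_hw^n-v^n\|+\Big(\tau\sum_{n=1}^N\|Q_hw^n\|^2\Big)^{1/2}+h+\tau.
\end{equation}
By \eqref{L1}, $\E\le C\delta$. Hence
$$\Err(h,\tau)\le C\delta\le C(h+\sqrt\tau).$$

In case (II), Proposition \ref{pressure} gives $\delta\le C(h+\tau)$. In case (I), we have
$$g=-\Delta v+\nabla p,\qquad g_t=-\Delta v_t+\nabla p_t,$$
where $v,v_t\in\Hs$ and $\nabla p,\nabla p_t$ are bounded. The identity $\Delta p=\dv f-\sum_{i,j}\partial_iv_j\,\partial_jv_i$ shows that $\Delta p$ and $\Delta p_t$ are bounded as well. Thus $[p]+[p_t]\le C$ uniformly in $t$, and Proposition \ref{pressure} again gives $\delta\le C(h+\tau)$. \qed

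\section{Optimality of error estimate}

In this section, $Y^n$ stands either for $u^n$ for all $n$, or for $\tu^n$ for all $n$. Both theorems hold for either choice. The first is stated at the grid points, so it does not merely reflect the error of approximating a smooth function by a step function.

\begin{Thm}\label{lower1}
Suppose that $\partial\Omega$ is of class $C^\infty$ near at least one point. Then there is a solution of \eqref{NS} with $v,p,f\in C^\infty([0,T]\times\bar\Omega)$ such that
$$\max_{0\le n\le N}\|Y^n-v^n\|_{\Omega_h}\ge c(h+\tau)\qquad\text{for all small }h,\tau.$$
\end{Thm}

\begin{Thm}\label{lower2}
For each $\lambda\in(\frac12,\frac34)$ there are a bounded Lipschitz domain and a solution satisfying Condition H such that
$$\max_{0\le n\le N}\|Y^n-v^n\|\ge c\tau^\lambda-Ch\qquad\text{for all small }h,\tau.$$
\end{Thm}

Taking $h=\tau$, we see that $\sqrt\tau$ in Theorem \ref{main} cannot be replaced by any higher power of $\tau$ in the class of all Lipschitz domains.

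\subsection{Reduction to linear problem}

Let $\gamma\in H$ be such that $\zeta:=S\gamma$ is bounded. For $0<\beta\le1$, the functions
$$v=\beta t\zeta,\qquad f=\beta(\zeta+t\gamma)+\beta^2t^2(\zeta\cdot\nabla)\zeta$$
satisfy Condition H with $v^0=0$, $F=\beta(\zeta+t\gamma)$ and $g=\beta t\gamma$. Let $w^n$, $\delta$ and $\E$ be the quantities of Section 3 for $\beta=1$. For general $\beta$, the solution of \eqref{linear} is then $\beta w^n$. Put $W^n:=P_hw^n$ if $Y^n=u^n$, and $W^n:=w^n$ if $Y^n=\tu^n$. Define
$$\E_W:=\max_{0\le n\le N}\|W^n-t_n\pi_h\zeta\|.$$

\begin{Lemma}\label{reduction}
With constants independent of $\beta$, we have
\begin{gather}
\max_n\|Y^n-\pi_hv^n\|\ge\beta\E_W-C\beta^2\big(\E_W+h+\sqrt{\tau\delta}\big),\label{red1}\\
\|S_{h,\tau}\gamma-\pi_h\zeta\|\le C\big(\E_W+\sqrt{\tau\delta}\big).\label{red2}
\end{gather}
\end{Lemma}
\begin{proof}
Keeping track of $\beta$ in \eqref{theta}, we get $\|\tu^n-\beta w^n\|\le C\beta^2\E$. Since $P_hw^n=P_hW^n$ and $\|P_h\zeta-\zeta\|\le Ch$, \eqref{L2} gives $\E\le\E_W+C(h+\sqrt{\tau\delta})$. This proves \eqref{red1}.

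Summing \eqref{linear} over $n$ and using \eqref{penalty}, we obtain
\begin{equation}\label{summed}
P_hw^N+(A_h+\tau^{-1}Q_h)\,\tau\sum_{n=1}^Nw^n=\pi_h\Big(t_N\zeta+\frac{t_N^2}2\gamma\Big).
\end{equation}
Apply $S_{h,\tau}$ and use $\tau\sum_nt_n=t_N(t_N+\tau)/2$. The result is
$$\frac{t_N^2}2(S_{h,\tau}\gamma-\pi_h\zeta)=\tau\sum_{n=1}^N(w^n-t_n\pi_h\zeta)+\frac{\tau t_N}2\pi_h\zeta+S_{h,\tau}(P_hw^N-t_N\pi_h\zeta).$$
We have $\|Q_hS_{h,\tau}\phi\|^2\le\tau a_{h,\tau}(S_{h,\tau}\phi)\le C\tau\|\phi\|^2$, and hence $\|S_{h,\tau}Q_h\|\le C\sqrt\tau$ by duality. By \eqref{L2}, replacing $w^n$ and $P_hw^N$ on the right by $W^n$ and $W^N$ therefore costs at most $C\sqrt{\tau\delta}$. Since $t_N\ge T/2$ and $\tau\le\delta$, \eqref{red2} follows.
\end{proof}

\subsection{Proof of Theorem \ref{lower1}}

In a ball around a smooth boundary point $x_0$, write $\Omega=\{\varphi>0\}$, where $\varphi$ is smooth and $\nabla\varphi\ne0$. Take a smooth cutoff $\chi$ supported in this ball with $\chi(x_0)=1$, and a vector $b$ with $\nabla\varphi(x_0)\times b\ne0$. On $\Omega$, put
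$$\zeta:=\curl(\chi\varphi^2b),\qquad \gamma:=-\Delta\zeta.$$
Then $\zeta\in\Hs$ and $\nabla\zeta(x_0)\ne0$. The pressure is $0$, so $S_\tau\gamma=S\gamma=\zeta$ and $\delta=h+\tau$.

\smallskip
{\it Lower bound in $h$.} Let $R:=S_{h,\tau}\gamma$. By Lemma \ref{transfer}, $E_hR=0$ on $\Sigma_h$ and $\|\nabla E_hR\|^2\le(\gamma,R)$. Hence
$$ch\le\|\nabla\zeta\|_{L^2(\Sigma_h)}^2\le\|\nabla(\zeta-E_hR)\|^2\le(\gamma,\zeta-R)+2(\gamma,R-E_hR).$$
Each component of $E_h$ is a convolution with an even probability density of width $O(h)$. Moving it onto a smooth extension of $\gamma$ gives $(\gamma,R-E_hR)=O(h^2)$. Furthermore,
$$|(\gamma,\zeta-\pi_h\zeta)|\le\|\gamma-\pi_h\gamma\|\,\|\zeta-\pi_h\zeta\|\le Ch^{1/2}\cdot h.$$
Thus $\|R-\pi_h\zeta\|\ge ch$ for small $h$. By \eqref{red2} and Young's inequality,
\begin{equation}\label{lowh}
\E_W\ge ch-C\tau.
\end{equation}

{\it Lower bound in $\tau$.} Choose $\psi\in C^\infty_{0,\sigma}$ with $(\zeta,\Delta\psi)\ne0$; this is possible since $\zeta\in\Hs\setminus\{0\}$. Put $\Psi:=\Pi\hat m\psi$. By \eqref{commute}, $\Psi$ and $\Delta_h\Psi$ belong to $V_h$ for small $h$. Moreover, $\Psi\to\psi$ and $\Delta_h\Psi\to\Delta\psi$ in $H$, and $(\gamma,\Psi)=-(\zeta,\Delta_h\Psi)+O(h^2)$. The inner product of \eqref{summed} with $\Psi$ therefore gives
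$$(W^N-t_N\pi_h\zeta,\Psi)-\tau\sum_{n=1}^N(W^n-t_n\pi_h\zeta,\Delta_h\Psi)=\frac{\tau t_N}2(\zeta,\Delta_h\Psi)+O(h^2).$$
Hence $\E_W\ge c\tau-Ch^2$.

\smallskip
Adding a small multiple of \eqref{lowh} to the last inequality, we get $\E_W\ge c(h+\tau)$ for small $h$. If we now fix a small $\beta$, then \eqref{red1} gives $\max_n\|Y^n-\pi_hv^n\|\ge c(h+\tau)$. On $I_h$, the cell averages of $v^n$ differ from its point values by $O(h^2)$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{lower2}}

We use the classical Stokes flow around a corner (see \cite{DM,Dauge}). The function $\alpha\mapsto\sin2\lambda\alpha+\lambda\sin2\alpha$ is positive at $\pi/2$ and negative at $\pi$. Let $\alpha\in(\pi/2,\pi)$ be a zero of it. In cylindrical coordinates $(r,\vartheta,x_3)$, define
\begin{gather*}
\Omega:=\{0<r<1,\ |\vartheta|<\alpha,\ |x_3|<1\},\\
\psi:=r^{1+\lambda}\big\{\cos((1-\lambda)\alpha)\cos((1+\lambda)\vartheta)-\cos((1+\lambda)\alpha)\cos((1-\lambda)\vartheta)\big\}.
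\end{gather*}
The choice of $\alpha$ means that $\psi=\partial_\vartheta\psi=0$ for $\vartheta=\pm\alpha$. We have
$$\Delta\psi=-k\operatorname{Re}(x_1+ix_2)^{\lambda-1},\qquad k:=4\lambda\cos((1+\lambda)\alpha).$$
Here $k\ne0$. Otherwise $\partial_\vartheta\psi=0$ at $\vartheta=\alpha$ would force $\cos((1-\lambda)\alpha)=0$, although $0<(1-\lambda)\alpha<\pi/2$. By the Cauchy-Riemann equations,
$$\zeta_0:=(\partial_2\psi,-\partial_1\psi,0),\qquad q_0:=k\operatorname{Im}(x_1+ix_2)^{\lambda-1}$$
satisfy $-\Delta\zeta_0+\nabla q_0=0$.

Let $\chi:=\chi_1(r)\chi_2(x_3)$, where $\chi_1,\chi_2\in C_0^\infty(-1,1)$ are equal to $1$ near $0$. Put
$$\zeta:=\curl(\chi\psi e^3),\qquad q:=\chi q_0,\qquad \gamma:=-\Delta\zeta+\nabla q.$$
Then $\zeta\in\Hs$ is bounded and $q\in L^2(\Omega)$. Near the edge $r=0$ we have $\gamma=-\chi_2''\zeta_0+\chi_2'q_0e^3=O(r^{\lambda-1})$, and elsewhere $\gamma$ is bounded. Hence $\gamma\in H$ and $\zeta=S\gamma$.

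Since $q_0$ is not constant, there is a smooth planar field $z_0$ with compact support in the open sector such that $\int q_0\dv z_0\ne0$. Take a smooth $\chi_3\ge0$, not identically zero, supported where $\chi_2=1$. Define
$$z(x):=\chi_3(x_3)\big(z_0(x_1/\sqrt\tau,x_2/\sqrt\tau),0\big).$$
For small $\tau$, we have $z\in H^1_0$ and $a_\tau(z)\le\|\nabla z\|^2+\tau^{-1}\|z\|^2\le C$. By the homogeneity of $q_0$,
$$|a_\tau(S_\tau\gamma-\zeta,z)|=|(q,\dv z)|=c\tau^{\lambda/2}.$$
The Cauchy-Schwarz inequality and \eqref{en1} now give $((S_\tau-S)\gamma,\gamma)\ge c\tau^\lambda$. By \eqref{res} and $\|\zeta-\pi_h\zeta\|\le Ch$, it follows that
$$\|S_{h,\tau}\gamma-\pi_h\zeta\|\ge c\tau^\lambda-Ch.$$
We have $\sqrt{\tau\delta}\le C(h+\tau^{3/4})$ and $\lambda<3/4$. Hence \eqref{red2} gives $\E_W\ge c\tau^\lambda-Ch$ for small $\tau$. The theorem follows from \eqref{red1} with a small fixed $\beta$, because $\|Y^n-v^n\|\ge\|Y^n-\pi_hv^n\|$. \qed

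\section{Problem with time-periodic external force}

Maeda-Soga \cite[Subsection 4.4]{MS} showed that every discrete solution approaches an $O(h^{1/4})$-neighborhood of a time-periodic $C^3$-solution with $|v|\le1/(4C_P)$, again under $\tau\sim h^{3/4}$. Here $C_P$ is the constant in \eqref{poincare}. The estimates above improve this as follows.

\begin{Thm}\label{periodic}
Let $\Omega$ be a bounded Lipschitz domain. Let $v\in C^3(\R\times\bar\Omega)$ and $p,f\in C^2(\R\times\bar\Omega)$ be periodic in time and satisfy the equations and the boundary condition of \eqref{NS}. Suppose that $|v|\le1/C_P$. Then, for all small $h,\tau$, the solution of \eqref{scheme} with arbitrary $\tu^0\in X_h$ satisfies
$$\|\tu^n-v^n\|\le e^{-t_n/(2C_P^2)}\|\tu^0-v(0)\|+C(h+\tau)\qquad\text{for all }n\ge0,$$
where $C$ is independent of $n$ and $\tu^0$.
\end{Thm}
\begin{proof}
Put $\delta:=h+\tau$. Define $R^n$, $\rho^n$ and $r^n$ as in Proposition \ref{linearprop}, but now let $\bar g^0$ and $\bar v^0$ be the averages over $(-\tau,0)$. By Proposition \ref{pressure}, $\|(S_\tau-S)g\|+\|(S_\tau-S)g_t\|\le C\tau$ for all $t$. Hence \eqref{Rv} and $a_{h,\tau}(r^n)\le C\delta$ hold uniformly in $n$, and \eqref{drho} gives $\|\rho^n-\rho^{n-1}\|\le C\tau\delta$ for all $n\ge1$. We also have
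$$\|A_hR^n\|\le\|\bar g^n\|+\tau^{-1}\|Q_hr^n\|\le C\big(1+\sqrt{\delta/\tau}\big).$$
As in Step 3 of that proof, Lemma \ref{Linfty} yields $\|R^n\|_\infty\le C$. By interpolation, $\|R^n-v^n\|_{L^3}\le C\delta^{2/3}$.

The difference $e^n:=\tu^n-R^n$ satisfies \eqref{eeq} with the additional term
$$-\int_{t_{n-1}}^{t_n}\pi_h\big(B(u^{n-1},\tu^n)-(v\cdot\nabla)v\big)\,dt$$
on the right. By \eqref{skew},
$$(B(u^{n-1},\tu^n),e^n)=(B(P_hR^{n-1},R^n),e^n)-\sum_j\big((P_he^{n-1})_jM_jR^n,D_je^n\big).$$
By Lemma \ref{convection}, the first term differs from $((v\cdot\nabla)v,e^n)$ by at most $C\delta\|\nabla_he^n\|$ on $(t_{n-1},t_n)$. In the sum, split $R^n=v^n+(R^n-v^n)$, and in the second part write $P_he^{n-1}=e^n-(e^n-P_he^{n-1})$. We use the inequality $\|U\|_{L^6}\le C\|\nabla_hU\|$, which is Sobolev's inequality for the trilinear interpolant $\mu U$. The absolute value of the sum is then at most
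$$\Big(C_P^{-1}\|e^{n-1}\|+C\delta^{2/3}\|\nabla_he^n\|+C\|e^n-P_he^{n-1}\|\Big)\|\nabla_he^n\|.$$
Now take the inner product of the equation with $2e^n$. The left-hand side equals
$$\|e^n\|^2-\|P_he^{n-1}\|^2+\|e^n-P_he^{n-1}\|^2+2\tau\|\nabla_he^n\|^2.$$
For small $h,\tau$, Young's inequality gives
$$\|e^n\|^2+\tfrac34\tau\|\nabla_he^n\|^2\le(1+\tau C_P^{-2})\|e^{n-1}\|^2+C\tau\delta^2.$$
Since $\|\nabla_he^n\|^2\ge3C_P^{-2}\|e^n\|^2$, we obtain $\|e^n\|^2\le e^{-\tau/C_P^2}\|e^{n-1}\|^2+C\tau\delta^2$ for small $\tau$. Iteration and \eqref{Rv} complete the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{regularity}]
The time weight is the one familiar from Heywood-Rannacher \cite{HR}. We give a proof because $H^2$-regularity is not available here.

Since $v$ is bounded, $F\in L^2(0,T;H)$, and $v$ is the unique weak solution of the linear problem $v_t+\A v=PF$, $v(0)=v^0$. The spectral theorem for $\A$ gives
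$$v\in H^1(0,T;L^2_\sigma)\cap L^2(0,T;D(\A))\cap C([0,T];\Hs).$$
In particular $F\in L^\infty(0,T;H)$. Since $v^0\in D(\A)$, Duhamel's formula gives $\|v(s)-v^0\|\le Cs$.

The difference $y(t):=v(t+s)-v(t)$ satisfies
$$\frac12\frac{d}{dt}\|y\|^2+\|\nabla y\|^2=(f(t+s)-f(t),y)+((y\cdot\nabla)y,v).$$
The last term is at most $C\|y\|\,\|\nabla y\|$. By Gronwall's inequality,
$$\sup_t\|y\|^2+\int_0^{T-s}\|\nabla y\|^2dt\le Cs^2.$$
Hence $v_t$ and $g$ belong to $L^\infty(0,T;H)$, and $v=Sg$.

By Lemma \ref{Ktau} and \eqref{strip}, we have for almost every $t$ and all small $\ep>0$
$$\|\nabla K_{\ep^2}v\|_\infty\le C_1/\ep,\qquad \|\nabla(v-K_{\ep^2}v)\|^2\le C\ep.$$
Chebyshev's inequality yields $|\{|\nabla v|>2C_1/\ep\}|\le C\ep^3$. Thus $\nabla v(t)$ is bounded in the Lorentz space $L^{3,\infty}$, uniformly in $t$. We use the H\"older and Sobolev inequalities in Lorentz spaces \cite{ONeil},
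$$\|\phi_1\phi_2\|\le C\|\phi_1\|_{L^{6,2}}\|\phi_2\|_{L^{3,\infty}},\qquad \|\phi\|_{L^{6,2}}\le C\|\nabla\phi\|\quad(\phi\in H^1(\R^3)).$$
They give $\|(y\cdot\nabla)v\|\le C\|\nabla y\|$, and therefore
$$\|F(t+s)-F(t)\|\le\|f(t+s)-f(t)\|+C\|\nabla y(t)\|.$$
It follows that $F\in H^1(0,T;H)$.

We may now differentiate Duhamel's formula:
$$v_t=e^{-t\A}y_0+\int_0^te^{-(t-s)\A}PF_t(s)\,ds,\qquad y_0:=PF(0)-\A v^0\in L^2_\sigma.$$
The integral term belongs to $H^1(0,T;L^2_\sigma)$, and $\int_0^\infty t\|\A e^{-t\A}y_0\|^2dt=\frac14\|y_0\|^2$. Hence $v_t$ and $g$ are continuous in $H$, and $\sqrt t\,v_{tt}\in L^2(0,T;H)$. The same weighted bound holds for $g_t=F_t-v_{tt}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chorin} A. J. Chorin, On the convergence of discrete approximations to the Navier-Stokes equations, Math. Comp. 23 (1969), 341--353.

\bibitem{Dauge} M. Dauge, Stationary Stokes and Navier-Stokes systems on two- or three-dimensional domains with corners. Part I, SIAM J. Math. Anal. 20 (1989), 74--97.

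\bibitem{DM} W. R. Dean and P. E. Montagnon, On the steady motion of viscous liquid in a corner, Proc. Cambridge Philos. Soc. 45 (1949), 389--394.

\bibitem{FGN} J. de Frutos, B. Garc\'ia-Archilla and J. Novo, Error analysis of projection methods for non inf-sup stable mixed finite elements. The Navier-Stokes equations, arXiv:1611.04509.

\bibitem{EL} W. E and J.-G. Liu, Projection method III: spatial discretization on the staggered grid, Math. Comp. 71 (2002), 27--47.

\bibitem{EG} A. Ern and J.-L. Guermond, Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes, Comput. Methods Appl. Math. 16 (2016), 51--75.

\bibitem{HR} J. G. Heywood and R. Rannacher, Finite element approximation of the nonstationary Navier-Stokes problem. I, SIAM J. Numer. Anal. 19 (1982), 275--311.

\bibitem{KS} H. Kuroki and K. Soga, On convergence of Chorin's projection method to a Leray-Hopf weak solution, Numer. Math. 146 (2020), 401--433.

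\bibitem{MS} M. Maeda and K. Soga, More on convergence of Chorin's projection method for incompressible Navier-Stokes equations, J. Math. Fluid Mech. 24 (2022). Numbering refers to arXiv:2009.05229.

\bibitem{ONeil} R. O'Neil, Convolution operators and $L(p,q)$ spaces, Duke Math. J. 30 (1963), 129--142.

\bibitem{Prohl} A. Prohl, Projection and Quasi-Compressibility Methods for Solving the Incompressible Navier-Stokes Equations, Teubner, Stuttgart, 1997.

\bibitem{Rannacher} R. Rannacher, On Chorin's projection method for the incompressible Navier-Stokes equations, Lecture Notes in Math. 1530, Springer, 1992, 167--183.

\bibitem{Savare} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{SS} G. Savar\'e and G. Schimperna, Domain perturbations and estimates for the solutions of second order elliptic equations, J. Math. Pures Appl. 81 (2002), 1071--1112.

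\bibitem{Shen} J. Shen, On error estimates of projection methods for Navier-Stokes equations: first-order schemes, SIAM J. Numer. Anal. 29 (1992), 57--77.

\bibitem{Temam} R. Temam, Navier-Stokes Equations: Theory and Numerical Analysis, North-Holland, Amsterdam, 1979.

\bibitem{Thomee} V. Thom\'ee, Galerkin Finite Element Methods for Parabolic Problems, 2nd ed., Springer, 2006.

\bibitem{Weber} F. Weber, A convergence proof for a finite element discretization of Chorin's projection method of the incompressible Navier-Stokes equations, arXiv:2508.13416.

\end{thebibliography}
\end{document}
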